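# Well-posedness and uniform error bounds for micro-macro acceleration of stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Micro-macro acceleration alternates short simulations of a stochastic differential equation with the extrapolation of finitely many moments, and restores a probability distribution by a matching step. We show that the method converges for every matching, as long as it returns a probability measure. The constants do not depend on the number of moments, and the statistical error is included. For Kullback–Leibler matching of trigonometric moments of degree $L$ on the torus, we also prove that the matching never fails under an explicit step restriction. This holds for laws and, with high probability, for finite ensembles, and the diffusion may be degenerate. The total error is $O(L^{-r}+\Delta t+(\theta J)^{-1/2})$ for every $r$, where $\Delta t$ is the extrapolation step, $J$ the ensemble size and $\theta$ the simulated fraction of time. Neither the threshold in the step restriction nor the last two error terms can be improved.

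## 1 Introduction

A stochastic differential equation (SDE) is often simulated for the sake of a few averages. We consider the Itô equation
$$
dX(t)=a(t,X(t))\,dt+b(t,X(t))\,dW(t),\qquad t\in[0,T], \tag{1.1}
$$
on a state space $G$, and wish to compute $\mathbb E g(X(T))$.

The paths may require a small time step $\delta t$ even though the averages vary slowly. The micro-macro acceleration method of Debrabant, Samaey and Zieliński [5, 6], a relative of the equation-free methods [9], is designed for this situation. It simulates $K$ steps of size $\delta t$, records finitely many moments and extrapolates them over a step $\Delta t\ge K\delta t$. It then *matches* the simulated distribution with the extrapolated moments. Only the fraction $\theta=K\delta t/\Delta t$ of the time interval is simulated.

The main theorem of [6] bounds the weak error by $C_L+\widetilde C_L(\delta t^{p}+\Delta t)$. Here $L$ indexes the moments, $p$ is the order of the microscopic scheme, $C_L\to0$, and the growth of $\widetilde C_L$ is not controlled. The theorem concerns laws rather than ensembles, and presupposes that the iterates exist. It assumes continuity and consistency properties of the matching, which are examined there for $L^2$ matching in one dimension. It also assumes that any two solutions satisfy
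$$
|\mathbb Eg(X(t))-\mathbb Eg(X'(t))|\le C|\mathbb Eg(X(0))-\mathbb Eg(X'(0))|,
$$
which already fails for Brownian motion and $g(x)=x^4$.

The closest later work is that of Lelièvre, Samaey and Zieliński [13], who treat Kullback–Leibler (KL) matching of laws. They prove convergence in an iterated limit: first the time steps tend to zero, and then $L\to\infty$. Linear slow-fast equations are analysed in [7, 16]. The amplification of statistical error by extrapolation was pointed out in [5]. To our knowledge, there is no earlier error bound for the interacting ensemble, and no quantitative condition under which KL matching succeeds for a nonlinear SDE.

Our contributions are as follows.

- We prove convergence for an arbitrary matching, without the continuity, consistency and comparison hypotheses above (Theorems 3.2 and 3.3). The constants are independent of $L$, and the moment error decays faster than any power of $L$ for smooth data. On compact state spaces the bound includes the statistical error. For slow-fast systems it holds with a constant independent of the scale separation (Corollary 4.1).
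- Our main result, Theorem 3.4, removes the assumption that the iterates exist. On the torus, KL matching succeeds up to time $T$ and keeps the particle weights comparable. This gives an a priori bound for the complete algorithm.
- We show that the step restriction and the orders in $\Delta t$ and $\theta J$ are sharp (Proposition 7.1).

Several of our tools are classical. Weak errors are represented through the backward equation, as in [15]. Positivity is also behind the convergence of Gauss–Galerkin moment methods [3]. The coordinates in our energy estimate are a linearised form of Amari's mixed coordinates [1]. Lemma 5.3 uses a Gårding-type argument, as in [12], and the passage from linear to nonlinear stability follows an idea of Strang [14].

Section 2 fixes the setting, and Section 3 states the method and the theorems. Section 4 treats arbitrary matchings. Sections 5 and 6 prove the main result, Section 7 shows its sharpness, and Section 8 lists what remains open.

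## 2 Mathematical setting

### 2.1 Notations for the SDE

The state space $G$ is the torus $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ with normalised Lebesgue measure, a convex body invariant under (1.1), or $\mathbb R^d$. We write $\mu(f)=\int f\,d\mu$ and identify densities with measures. The generator is $\mathcal L_t=a\cdot\nabla+\frac12bb^T\!:\!\nabla^2$. We put
$$
u(t,x)=\mathbb E[g(X(T))\mid X(t)=x].
$$
When the data are smooth on $\mathbb T^d$, the function $u$ is smooth and solves $\partial_tu+\mathcal L_tu=0$. If $X(0)$ has a smooth positive density $p_0$, then $X(t)$ has a density $p(t)$ that is smooth and positive on $[0,T]\times\mathbb T^d$. Neither fact requires ellipticity, because (1.1) generates a flow of diffeomorphisms [11].

### 2.2 Notations and assumptions for the time discretisation

Let
$$
\tau=K\delta t\le\Delta t=T/N,\qquad \theta=\tau/\Delta t,\qquad t^n=n\Delta t .
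$$
A *burst* consists of $K$ steps of a Markovian scheme on $G$, started at time $t^n$. We denote its transition operator by $P_n$, the adjoint acting on measures by $P_n^*$, and put $A_n=(P_n-I)/\tau$. The basic example is the Euler–Maruyama step
$$
x\mapsto x+a(t,x)\delta t+b(t,x)\sqrt{\delta t}\,\xi,\qquad \xi\ \text{standard normal}.
$$

**Assumption 2.1.** The space $G$ is compact, $u\in C^1([0,T];C^2(G))$, and for all $n$ and all $f\in C^2(G)$,
$$
\|A_nf\|_\infty\le C_0\|f\|_{C^2},\qquad \|u(t^{n+1})-u(t^n)+\Delta t\,A_nu(t^{n+1})\|_\infty\le C_0\Delta t^2 .
$$

This holds for the Euler–Maruyama scheme with smooth data on $\mathbb T^d$. Itô's formula for the interpolated scheme gives the first bound. A second application gives $A_nf=\mathcal L_{t^n}f+O(\tau)\|f\|_{C^4}$, and hence the second bound. Since $\delta t\le\Delta t$, the microscopic error needs no separate term.

## 3 Micro-macro acceleration method

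### 3.1 Restriction, extrapolation and matching

Let $V_L\subset C^2(G)$ be a finite-dimensional space that contains the constants. The moments of $\mu$ are the numbers $\mu(f)$, $f\in V_L$. The *trigonometric* space consists of the real combinations of $e_k(x)=e^{ik\cdot x}$, $k\in\mathbb Z^d$, $|k|\le L$. The *algebraic* space consists of the polynomials of degree at most $L$.

The method has two versions. In the *law version*, $\mu^0$ is the law of $X(0)$. In the *ensemble version*, $\mu^n=\sum_{j=1}^Jw_j^n\delta_{X_j^n}$, and $\mu^0$ is the empirical measure of $J$ independent copies of $X(0)$.

**Algorithm 3.1** ([6]). Given $\mu^n$:

1. *Simulate* one burst to obtain $\hat\mu^n$. For laws, $\hat\mu^n=P_n^*\mu^n$. For ensembles, the particles move independently and keep their weights.
2. *Restrict* $\mu^n$ and $\hat\mu^n$ to their moments.
3. *Extrapolate* the moments linearly to time $t^{n+1}$.
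4. *Match*: choose a probability measure $\mu^{n+1}$ with these moments, that is,
$$
\mu^{n+1}(f)=\mu^n(f)+\theta^{-1}\big(\hat\mu^n(f)-\mu^n(f)\big),\qquad f\in V_L. \tag{3.1}
$$

A *matching* is any measurable rule that uses only the information available so far, and either returns such a measure (an ensemble, in the ensemble version) or *fails*.

*KL matching* returns the minimiser of the relative entropy $\mathrm{KL}(\cdot\,|\hat\mu^n)$ under (3.1). If $\mu'=e^v\hat\mu^n$ satisfies (3.1) for some bounded $v\in V_L$, then it is the unique minimiser. Indeed, every competitor $\mu$ satisfies $\mathrm{KL}(\mu|\hat\mu^n)=\mathrm{KL}(\mu|\mu')+\mathrm{KL}(\mu'|\hat\mu^n)$; see [4]. For ensembles, KL matching changes only the weights.

### 3.2 Convergence results

Define the approximation error
$$
\mathcal E_L=\inf_{v\in C^1([0,T];V_L)}\ \max_t\big(\|u-v\|_{C^2}+\|\partial_t(u-v)\|_\infty\big).
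$$
It tends to zero if the spaces $V_L$ increase and have dense union in $C^2(G)$. For smooth $u$ and the trigonometric or algebraic spaces, Jackson's theorem gives $\mathcal E_L\le C_rL^{-r}$ for every $r$.

**Theorem 3.2.** *Under Assumption 2.1, the following holds for every matching. The constant $C$ depends only on $d$, $T$, $C_0$ and the norm of $u$ in $C^1([0,T];C^2(G))$.*

*(a) If the law version does not fail, then $|\mu^N(g)-\mathbb Eg(X(T))|\le C(\mathcal E_L+\Delta t)$.*

*(b) For $\Gamma\ge1$, let $\Omega_\Gamma$ be the event that the ensemble version does not fail and $\sum_j(w_j^n)^2\le\Gamma/J$ for all $n$. Then*
$$
\Big(\mathbb E\,1_{\Omega_\Gamma}\big|\mu^N(g)-\mathbb Eg(X(T))\big|^2\Big)^{1/2}\le C\Big(\mathcal E_L+\Delta t+\sqrt{\Gamma/(\theta J)}\Big).
$$

Part (a) extends to the whole space.

**Theorem 3.3.** *Let $G=\mathbb R^d$, with algebraic moments and the Euler–Maruyama scheme. Let $a,b,g$ be smooth. Assume that $b$, $\nabla_xa$ and all their derivatives are bounded, that each derivative of $g$ is polynomially bounded, and that $\mathbb Ee^{c|X(0)|^2}<\infty$ for some $c>0$. For every $r\ge1$ there is $C_r$ such that, for all sufficiently large $L$ and $1/\Delta t$ and every matching that does not fail in the law version,*
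$$
|\mu^N(g)-\mathbb Eg(X(T))|\le C_r(L^{-r}+\Delta t).
$$

The main result shows that KL matching does not fail. Let $\beta=\max_{t,x}\|b(t,x)\|^2$, with the operator norm.

**Theorem 3.4.** *Let $G=\mathbb T^d$, with trigonometric moments, the Euler–Maruyama scheme and KL matching. Let $a,b$ be smooth and let $p_0$ be smooth and positive. Fix $M>0$ and $\kappa\in(0,1)$. There are constants $L_0,C_1$, and an exponent $c_d$ depending only on $d$, such that the following holds whenever $L\ge L_0$ and*
$$
\Delta t\,L^2\le M,\qquad (\theta^{-1}-1)\tanh\big(\beta\tau L^2/4\big)\le1-\kappa. \tag{3.2}
$$

*(a) The law version does not fail, and for every $r$,*
$$
\max_{n\le N}\|\mu^n-p(t^n)\|_{TV}\le C_r(L^{-r}+\Delta t).
$$

*(b) Let $\Omega_*$ be the event that the ensemble version does not fail and $|\log(Jw_j^n)|\le C_1$ for all $j,n$. If $0<\alpha\le\frac12$ and*
$$
\theta J\ge\big(L\log(4JN/\alpha)\big)^{c_d}, \tag{3.3}
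$$
*then $\mathbb P(\Omega_*)\ge1-\alpha$. For every smooth $g$ and every $r$,*
$$
\Big(\mathbb E\,1_{\Omega_*}\big|\mu^N(g)-\mathbb Eg(X(T))\big|^2\Big)^{1/2}\le C_{r,g}\big(L^{-r}+\Delta t+(\theta J)^{-1/2}\big).
$$

*No constant depends on $L$, $K$, $\delta t$, $\Delta t$, $J$ or $\alpha$.*

**Remark 3.5.** If $\beta>0$, both conditions in (3.2) follow from $\beta\,\Delta t\,L^2\le4(1-\kappa)$. If moreover $\theta\le1/3$, the second condition implies the first with $M=12/\beta$. The ratio $\theta$ may be arbitrarily small. Since the weights stay comparable, no resampling is needed.

## 4 Proof of the convergence results for arbitrary matchings

Put $\zeta^n=\hat\mu^n-P_n^*\mu^n$. This vanishes for laws and is a martingale difference for ensembles. For any $v^0,\dots,v^N\in V_L$, summing (3.1) gives
$$
\mu^N(v^N)-\mu^0(v^0)=\sum_{n<N}\mu^n\big(v^{n+1}-v^n+\Delta t\,A_nv^{n+1}\big)+\theta^{-1}\sum_{n<N}\zeta^n(v^{n+1}). \tag{4.1}
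$$
The matching enters this identity only through the probability measures $\mu^n$.

**Proof of Theorem 3.2.** Take $v$ close to the infimum in $\mathcal E_L$, and set $v^n=v(t^n)$. Then $\|v^n\|_{C^2}\le C$. By Assumption 2.1,
$$
\|v^{n+1}-v^n+\Delta t\,A_nv^{n+1}\|_\infty\le C\Delta t(\Delta t+\mathcal E_L).
$$
Replacing $v^N$ by $g$ and $v^0$ by $u(0)$ in (4.1) costs $C\mathcal E_L$. For laws, $\mu^0(u(0))=\mathbb Eg(X(T))$, which proves (a).

For ensembles, $\mu^0(u(0))$ has this mean and variance at most $C/J$. Multiply the $n$th martingale term in (4.1) by the indicator of the event that $\mu^n$ exists and $\sum_j(w_j^n)^2\le\Gamma/J$. This changes nothing on $\Omega_\Gamma$, and the indicator is known before the burst. The variance of $f$ after a burst from $x$ is at most
$$
P_n\big[(f-f(x))^2\big](x)=\tau A_n\big[(f-f(x))^2\big](x)\le C\tau\|f\|_{C^2}^2 .
$$
The martingale therefore has second moment at most $C\theta^{-2}N\tau\Gamma/J=CT\Gamma/(\theta J)$. ∎

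**Proof of Theorem 3.3.** Let $l=2j$ be the largest even integer not exceeding $\min(L,1/\Delta t)$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

*Part 1: moments.* For even $i\le l$, the function $\Theta_i=(i+|x|^2)^{i/2}$ belongs to $V_L$. It satisfies $|\nabla\log\Theta_i|\le\sqrt i$ and $\nabla^2\log\Theta_i\le I$.

In an Euler step of length $s\le\delta t$, the drift multiplies $\Theta_i$ by at most $e^{Cis}$. In expectation, the noise multiplies it by at most
$$
\sup_{|y|\le\sqrt i}\mathbb E\exp\big(y\cdot bW_s+\tfrac12|bW_s|^2\big)\le e^{Cis}.
$$
Thus $P_n\Theta_i\le e^{Ci\tau}\Theta_i$. Since $i\tau\le1$, (3.1) gives $\mu^{n+1}(\Theta_i)\le(1+Ci\Delta t)\mu^n(\Theta_i)$. The assumption on $X(0)$ now yields
$$
\mu^n(\langle x\rangle^i)\le(Ci)^{i/2}. \tag{4.2}
$$
The same bound holds at all times within the interpolated bursts.

*Part 2: approximation.* Every derivative of $u$ is polynomially bounded [10, Theorem 4.8.6]. Let $\Psi$ be a real Schwartz function whose Fourier transform equals one near zero and is supported in the ball of radius $1/2$. For $\Lambda\ge1$, let $\tilde u$ be the spatial convolution of $u$ with $\Lambda^d\Psi(\Lambda\,\cdot)$.

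Let $\partial$ denote the identity, $\partial_t$, or a spatial derivative of order at most two. For some exponent $m=m(r)$, all unit vectors $\mathbf n$ and all $i\ge0$,
$$
|\partial(u-\tilde u)|\le C\Lambda^{-2r}\langle x\rangle^m,\qquad |(\mathbf n\cdot\nabla)^i\partial\tilde u|\le C\Lambda^i\langle x\rangle^m .
$$
The first bound uses the vanishing moments of $\Psi$. The second uses $\sup_i\int\langle y\rangle^m|(\mathbf n\cdot\nabla)^i\Psi|\,dy<\infty$, which follows from the support condition.

Let $v(t)\in V_L$ be the Taylor polynomial of $\tilde u(t)$ at zero of degree $j-1$. Then
$$
|\partial(\tilde u-v)|\le C\Lambda^j\langle x\rangle^{j+m}/(j-2)!\,.
$$

*Part 3: conclusion.* Insert $v$ in (4.1). Itô's formula expresses $A_nf$ as an average of first and second derivatives of $f$ along the burst, with coefficients of at most linear growth. By (4.2) and Hölder's inequality, the terms containing $u-v$ contribute at most
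$$
C\Lambda^{-2r}+C\Lambda^j(Cj)^{(j+m+1)/2}/(j-2)!\,.
$$
For $\Lambda=c\sqrt j$ with $c$ small, this is $O(j^{-r})$. The consistency bound of Assumption 2.1 holds with a fixed polynomial weight, by the same proof, so the terms containing $u$ contribute $O(\Delta t)$. Finally, $j^{-r}\le C(L^{-r}+\Delta t)$. ∎

For a stiff system, it is enough to extrapolate slow moments. The next estimate has the form familiar from heterogeneous multiscale methods [8].

**Corollary 4.1.** *Let $x=(y,z)\in\mathbb T^{d_1}\times\mathbb T^{d_2}$, and let the generator be $\mathcal L^s+\varepsilon^{-1}\mathcal L^f$. Assume that $\mathcal L^s$ and $\mathcal L^f$ have smooth time-independent coefficients, differentiate only in $y$ and only in $z$ respectively, and are elliptic in these variables. Use trigonometric moments in $y$, a smooth $g=g(y)$, and the Euler–Maruyama scheme with $\delta t\le\varepsilon\le1$. Then the bounds of Theorem 3.2 hold with $\mathcal E_L$ replaced by $L^{-r}+\varepsilon/\tau+\delta t/\varepsilon$, and with a constant independent of $\varepsilon$.*

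**Proof.** Let $\bar{\mathcal L}$ be the average of $\mathcal L^s$ under the invariant law of $\mathcal L^f$. Let $\bar u(t,y)$ solve the backward equation for $\bar{\mathcal L}$ with final value $g$, and let $u_1$ be a smooth solution of $\mathcal L^fu_1=(\bar{\mathcal L}-\mathcal L^s)\bar u$. The full generator maps $\bar u+\varepsilon u_1$ to $\bar{\mathcal L}\bar u+O(\varepsilon)$, so Itô's formula gives $u=\bar u+O(\varepsilon)$.

With the time argument frozen, one Euler step changes the expectation of $\bar u+\varepsilon u_1$ by $\delta t\,(\bar{\mathcal L}\bar u+O(\varepsilon+\delta t/\varepsilon))$. Summing over a burst gives
$$
A_n\bar u=\bar{\mathcal L}\bar u+O(\tau+\varepsilon/\tau+\delta t/\varepsilon).
$$
For functions of $y$, the bound $\|A_nf\|_\infty\le C\|f\|_{C^2}$ is uniform in $\varepsilon$. Now repeat the proof of Theorem 3.2 with $\bar u$ in place of $u$. ∎

## 5 Linear stability of Kullback–Leibler matching

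In Sections 5 and 6 we work under the hypotheses of Theorem 3.4, and enlarge $L_0$ finitely many times. Thus $\delta t\le\tau\le\Delta t\le M/L^2$ are small. Constants may depend on $a,b,p_0,T,M,\kappa$ and on the indices $s,r$.

For $s\in\mathbb N_0$, let $\|h\|_s^2$ be the sum of the squared $L^2$ norms of the derivatives of $h$ up to order $s$. Let $\|\cdot\|_{-s}$ be the dual norm. We write $\Pi$ for the Fourier projection onto the frequencies $|k|\le L$.

### 5.1 Estimates for one burst

Replace each Gaussian increment $\xi$ by $\xi\,1_{\{|\xi|\le\delta t^{-1/4}\}}$, and let $\bar P_n$ be the resulting burst operator. The truncation is used only in the proof. The two bursts differ with probability at most $\tau\omega_0$, where
$$
\omega_0=\delta t^{-1}\,\mathbb P(|\xi|>\delta t^{-1/4})\le C_rL^{-r}. \tag{5.1}
$$

**Lemma 5.1.** *Let $U$ be $\bar P_n$ or $\bar P_n^*$, and put $q_k(x)=\exp(-\frac\tau2|b(t^n,x)^Tk|^2)$. For $s\in\mathbb N_0$ and $|k|\le L$,*
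$$
\|Uh\|_s\le e^{C\tau}\|h\|_s,\qquad \|Uh-h\|_s\le C\tau\|h\|_{s+2}, \tag{5.2}
$$
$$
\|\bar P_n^*h-h-\tau\mathcal L_{t^n}^*h\|_s\le C\tau^2\|h\|_{s+4}, \tag{5.3}
$$
$$
\|e_{-k}U(he_k)-q_kh\|_s\le C\tau L\|h\|_{s+2}. \tag{5.4}
$$

**Proof.** One step at time $t$ is the map $x\mapsto x+Z_0a(t,x)+b(t,x)Z'$, where $Z_0=\delta t$ and $Z'$ is $\sqrt{\delta t}$ times the truncated increment. Since $Z=(Z_0,Z')$ is uniformly small, this map is a diffeomorphism. Hence the one-step operator and its adjoint both have the form
$$
Qh(x)=\mathbb E\big[\mathcal J(x,Z)\,h(x+\chi(x,Z))\big].
$$
For the adjoint, $x+\chi$ is the inverse map and $\mathcal J$ is its Jacobian. In both cases $\mathcal J$ and $\chi$ are smooth near $z=0$, uniformly in $t$, with $\mathcal J(x,0)=1$ and
$$
\chi(x,z)=\pm b(t,x)z'+O(|z_0|+|z'|^2)\quad\text{in every }C^s .
$$

Put $Q^{(k)}=e_{-k}Qe_k$, which inserts the factor $e^{ik\cdot\chi}$ in the expectation. Note that $\delta t\langle k\rangle^2\le C$. Below, $\widetilde O$ denotes a bound that holds up to a power of $1+|\xi|$.

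Jensen's inequality, the chain rule and the substitution $y=x+\chi$ give
$$
\|Q^{(k)}h\|_s^2\le\int\big\langle\mathbb E[\mathsf G(y,Z)]\,Dh(y),Dh(y)\big\rangle\,dy,
$$
where $Dh$ lists the derivatives up to order $s$. The entries of the matrix $\mathsf G$ are polynomials in the spatial derivatives of $k\cdot\chi$, with coefficients smooth in $(y,z)$, and $\mathsf G(y,0)=I$. So $\mathsf G$ is the sum of $I$, a term linear in $Z'$, and $\widetilde O(\delta t\langle k\rangle^2)$. As $\mathbb EZ'=0$,
$$
\|Q^{(k)}h\|_s\le(1+C\delta t\langle k\rangle^2)\|h\|_s. \tag{5.5}
$$

Taylor's formula in $z$ gives, in $H^s$,
$$
\mathcal J\,h(\cdot+\chi)=h+h_1\cdot Z'+\widetilde O(\delta t)\|h\|_{s+2},\qquad \|h_1\|_s\le C\|h\|_{s+1}.
$$
In $C^s$ we have
$$
e^{ik\cdot\chi}=e^{\pm ik\cdot bZ'}+\widetilde O(\delta t\langle k\rangle)=1+\widetilde O(\sqrt{\delta t}\langle k\rangle).
$$
Multiply these expansions and take expectations. Truncation changes the Gaussian characteristic function by $O(\delta t)$ in $C^s$, so
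$$
\big\|Q^{(k)}h-e^{-\delta t|b(t,\cdot)^Tk|^2/2}h\big\|_s\le C\delta t\langle k\rangle\|h\|_{s+2}. \tag{5.6}
$$
Replacing $t$ by $t^n$ here costs only $C\delta t\,\tau|k|^2\le C\delta t$.

Now $U$ is a product $Q_1\cdots Q_K$ of such operators, and
$$
Q_1^{(k)}\cdots Q_K^{(k)}-q_k=\sum_{i=1}^KQ_1^{(k)}\cdots Q_{i-1}^{(k)}\big(Q_i^{(k)}-q_k^{1/K}\big)q_k^{1-i/K}.
$$
By (5.5), the partial products have norm at most $e^{C\tau\langle k\rangle^2}\le C$. The functions $q_k^{1-i/K}$ are uniformly bounded in every $C^s$. Thus (5.6) gives (5.4), and the case $k=0$ gives (5.2).

Finally, for $k=0$, expand one step to fourth order in $\sqrt{\delta t}$. The odd terms vanish by symmetry. The coefficient of $\delta t$ is $\mathcal L_t$ for the step and, by duality, $\mathcal L_t^*$ for its adjoint. The remainder is $O(\delta t^2)\|h\|_{s+4}$ in $H^s$. Inserting this in the same identity, and applying (5.2) to the partial products, gives (5.3). ∎

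### 5.2 A reference solution

We need smooth densities that satisfy (3.1) up to a residual smaller than every power of $1/L$.

**Lemma 5.2.** *There are densities $\rho^n$, with $\rho^0=p_0$, such that $\rho^n$ and $\sigma^n=\bar P_n^*\rho^n$ are uniformly bounded away from zero, and*
$$
\rho^{n+1}=e^{\Delta t\,\ell^n}\sigma^n=\rho^n+\theta^{-1}(\sigma^n-\rho^n)+\Delta t\,\mathfrak r^n. \tag{5.7}
$$
*For all $s$ and $r$,*
$$
\|\rho^n-p(t^n)\|_s\le C\Delta t,\qquad \|\sigma^n-\rho^n\|_s\le C\tau,\qquad \|\ell^n\|_s\le C,\qquad \|\mathfrak r^n\|_s\le CL^{-r}.
$$

**Proof.** Let $\Pi'$ be the projection onto the frequencies $|k|\le\Delta t^{-1/4}$. Set
$$
B_n=\tau^{-1}\Pi'(\bar P_n^*-I)\Pi',\qquad \rho^{n+1}=(I+\Delta t\,B_n)\rho^n .
$$
By (5.2), $\langle B_nh,h\rangle_s\le C\|h\|_s^2$ and $\|B_nh\|_s\le C\Delta t^{-1/2}\|h\|_s$. Hence $I+\Delta t\,B_n$ has norm at most $1+C\Delta t$ on $H^s$.

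By (5.3) and the smoothness of $p$, we have $p(t^{n+1})=(I+\Delta t\,B_n)p(t^n)+O(\Delta t^2)$ in every $H^s$. This proves the first bound, and with it the uniform smoothness and positivity of $\rho^n$.

The second bound is (5.2). Since $\rho^{n+1}-\sigma^n=O(\Delta t)$ in every $H^s$, the third holds for $\ell^n=\Delta t^{-1}\log(\rho^{n+1}/\sigma^n)$. The last follows from (5.2) and
$$
\|(I-\Pi')h\|_s\le C\Delta t^{\,r}\|h\|_{s+4r},
$$
because $\mathfrak r^n=B_n\rho^n-\tau^{-1}(\bar P_n^*-I)\rho^n$. ∎

### 5.3 Dissipation and extrapolation

Fix $n$ and omit it from the notation. Write $\|\cdot\|_\rho$ for the norm of $L^2(\rho)$. By Jensen's inequality, $\bar P\colon L^2(\sigma)\to L^2(\rho)$ is a contraction. Its adjoint is $S\phi=\sigma^{-1}\bar P^*(\rho\phi)$. Hence
$$
D(\phi)=\|\phi\|_\rho^2-\|S\phi\|_\sigma^2=\langle\phi,(I-\bar PS)\phi\rangle_\rho
$$
is a non-negative quadratic form. The next lemma says that this dissipation pays for the extrapolation. It is the only place where the second condition in (3.2) is used.

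**Lemma 5.3.** *For all real $\phi\in L^2$ and $f\in V_L$,*
$$
(\theta^{-1}-1)\,\langle\phi,f-\bar Pf\rangle_\rho^2\le\big(D(\phi)+C\tau\|\phi\|_\rho^2\big)\|f\|_\rho^2 .
$$

**Proof.** Write $f=\sum_{|k|\le L}f_ke_k$. For any functions $h_k$,
$$
\Big\|\sum_kf_kh_ke_k\Big\|_0\le C\max_k\|h_k\|_{d+1}\,\|f\|_0. \tag{5.8}
$$
To see this, expand $h_k$ in a Fourier series, whose $l$th coefficient is at most $C\langle l\rangle^{-d-1}\|h_k\|_{d+1}$, and sum over $l$.

Suppose that $h$ is bounded in every $H^s$. By (5.4) and $\sigma-\rho=O(\tau)$, both $\bar P$ and $S$ map $he_k$ to $(q_kh+O(\tau L))e_k$, with a remainder bounded in every $H^s$. Define the real function
$$
f^\sharp=\sum_kf_k(1+q_k)^{-1}e_k .
$$
By (5.8), both $(I-\bar PS)f^\sharp$ and $(I-\bar P)f$ differ from $\sum_kf_k(1-q_k)e_k$ by $O(\tau L)\|f\|_0$ in $L^2$. The Cauchy–Schwarz inequality for $D$ gives
$$
|\langle\phi,f-\bar Pf\rangle_\rho|\le\sqrt{D(\phi)D(f^\sharp)}+C\tau L\|\phi\|_\rho\|f\|_\rho. \tag{5.9}
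$$
Moreover,
$$
D(f^\sharp)=\sum_{k,l}f_k\overline{f_l}\int\rho\,\frac{1-q_k}{1+q_l}\,e_{k-l}+O(\tau L)\|f\|_\rho^2. \tag{5.10}
$$

Set
$$
\gamma=\tanh\frac{\beta\tau L^2}{4}+\frac{\kappa\tau L^2}{4M},\qquad y_k=\Big(\gamma-\frac{1-q_k}{1+q_k}\Big)^{1/2}.
$$
Since $(1-q_k)/(1+q_k)=\tanh(\tau|b^Tk|^2/4)$, we have $y_k^2\ge\kappa\tau L^2/(4M)$. It follows that
$$
\frac{1-q_k}{\tau L^2},\qquad \frac1{1+q_k},\qquad \frac{y_k}{\sqrt{\tau L^2}}
$$
are smooth functions of $(x,k/L)$ for $|k|\le L$, with uniformly bounded derivatives.

The function $c_{kl}=\gamma-\frac{1-q_k}{1+q_l}-y_ky_l$ vanishes for $k=l$. Therefore $\|c_{kl}\|_{C^{d+2}}\le C\tau L|k-l|$, and integration by parts gives
$$
\Big|\int\rho\,c_{kl}\,e_{k-l}\Big|\le C\tau L\langle k-l\rangle^{-d-1}.
$$
Schur's test and (5.10) now yield
$$
D(f^\sharp)=\gamma\|f\|_\rho^2-\Big\|\sum_kf_ky_ke_k\Big\|_\rho^2+O(\tau L)\|f\|_\rho^2\le(\gamma+C\tau L)\|f\|_\rho^2 .
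$$

Since $\theta^{-1}\tau L^2=\Delta t\,L^2\le M$, condition (3.2) gives, for large $L$,
$$
(\theta^{-1}-1)(\gamma+C\tau L)\le1-\kappa+\kappa/4+CM/L\le1-\kappa/2 .
$$
Square (5.9), using $(x+y)^2\le x^2/(1-\kappa/2)+2y^2/\kappa$ and $\theta^{-1}\tau^2L^2\le M\tau$. This proves the lemma. ∎

### 5.4 The linearised scheme

From now on, $\|\cdot\|$ is the norm of $H=H^{-d-2}$. Probability measures are bounded in $H$, and the map $x\mapsto\delta_x$ is Lipschitz.

For a distribution $\psi$, let $\mathcal T_n\psi$ be the unique $\nu\in V_L$ with $\Pi(\rho^{n+1}\nu)=\Pi\psi$. Testing with $\nu$ shows that $\|\mathcal T_n\psi\|_0\le C\|\Pi\psi\|_0$. Define
$$
F_n\psi=\psi+\theta^{-1}(\bar P_n^*-I)\psi-e^{\Delta t\,\ell^n}\bar P_n^*\psi,\qquad
\mathcal U_n\psi=e^{\Delta t\,\ell^n}\bar P_n^*\psi+\rho^{n+1}\mathcal T_nF_n\psi .
$$
The dual form of (5.2) gives
$$
\|e^{\Delta t\,\ell^n}\bar P_n^*\psi\|\le(1+C\Delta t)\|\psi\|,\qquad \|\Pi F_n\psi\|_0\le C\Delta t\,L^{d+4}\|\psi\|. \tag{5.11}
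$$

**Proposition 5.4.** *For $0\le i<n\le N$, the operator $\mathcal U_{n-1}\cdots\mathcal U_i$ has norm at most $CL^{d+4}$ on $H$.*

**Proof.** Let $\psi^{n+1}=\mathcal U_n\psi^n$ and $\tilde\psi^{n+1}=e^{\Delta t\,\ell^n}\bar P_n^*\tilde\psi^n$, with $\tilde\psi^i=\psi^i$. By (5.11), $\|\tilde\psi^n\|\le C\|\psi^i\|$.

Write $\psi^n-\tilde\psi^n=\rho^n\phi^n$. Then $\phi^i=0$ and $\phi^{n+1}-S_n\phi^n\in V_L$, so all $\phi^n$ are smooth. The moments $m^n=\Pi(\rho^n\phi^n)$ and $\hat m^n=\Pi(\sigma^nS_n\phi^n)$ satisfy
$$
m^{n+1}=m^n+\theta^{-1}(\hat m^n-m^n)+\Delta t\,z^n,\qquad z^n=\Delta t^{-1}\Pi F_n\tilde\psi^n .
$$
It suffices to prove that $\|\phi^n\|_0\le C\max_{l}\|z^l\|_0$.

For a weight $\rho$, put
$$
|m|_\rho=\sup\Big\{\int mf:\ f\in V_L,\ \|f\|_\rho\le1\Big\},\qquad d_\rho(\phi)=\inf_{f\in V_L}\|\phi-f\|_\rho .
$$
The norm $|\cdot|_\rho$ is Euclidean, and $\|\phi\|_\rho^2=|\Pi(\rho\phi)|_\rho^2+d_\rho(\phi)^2$. Consider the energy
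$$
E_n=\theta\,|m^n|_{\rho^n}^2+d_{\rho^n}(\phi^n)^2\ \ge\ \theta\,\|\phi^n\|_{\rho^n}^2 .
$$

Adding an element of $V_L$ does not change $d_\rho$, and the ratios $\rho^{n+1}/\rho^n$ and $\rho^{n+1}/\sigma^n$ are $1+O(\Delta t)$. Omitting the index $n$ on the right, we obtain
$$
E_{n+1}\le(1+C\Delta t)\Big[\theta\,|m+\theta^{-1}(\hat m-m)|_\rho^2+d_\sigma(S\phi)^2\Big]+C\theta\Delta t\|z\|_0^2 .
$$
Since $\sigma/\rho=1+O(\tau)$,
$$
d_\sigma(S\phi)^2=\|\phi\|_\rho^2-D(\phi)-|\hat m|_\sigma^2\le d_\rho(\phi)^2+|m|_\rho^2-|\hat m|_\rho^2-D(\phi)+C\tau\|\phi\|_\rho^2 .
$$
We also have the identity
$$
\theta\,|m+\theta^{-1}(\hat m-m)|_\rho^2+|m|_\rho^2-|\hat m|_\rho^2=\theta\,|m|_\rho^2+(\theta^{-1}-1)|\hat m-m|_\rho^2 .
$$

For $f\in V_L$, we have $\int(\hat m-m)f=\langle\phi,\bar Pf-f\rangle_\rho$. By Lemma 5.3, the last term of the identity is therefore at most $D(\phi)+C\tau\|\phi\|_\rho^2$. Finally, $\tau\|\phi\|_\rho^2\le\Delta t\,E_n$. Altogether,
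$$
E_{n+1}\le(1+C\Delta t)E_n+C\theta\Delta t\|z^n\|_0^2 .
$$
Grönwall's lemma gives $E_n\le C\theta\max_l\|z^l\|_0^2$, and the factor $\theta$ cancels. ∎

## 6 Proof of the main theorem

We write $x\lesssim y$ if $x\le L^cy$ for $L\ge L_0$, with an exponent $c$ that depends only on $d$. The exponents $c_0,c_1,c_2$ below also depend only on $d$.

For functions, $|\cdot|$ denotes the $C^{d+2}$ norm, so that $\|\nu\psi\|\le C|\nu|\,\|\psi\|$ and $|\nu\nu'|\le C|\nu||\nu'|$. On $V_L$, the norms $|\cdot|$, $\|\cdot\|_0$ and $\|\cdot\|$ are equivalent in the sense of $\lesssim$. Put
$$
\omega=\omega_0+\max_n\big(\|\mathfrak r^n\|_0+|(I-\Pi)\ell^n|\big).
$$
By (5.1) and Lemma 5.2, $\omega\le C_rL^{-r}$ for every $r$.

**Lemma 6.1.** *There is $R=L^{-c_0}$ with the following property. Let $\mu^n,\hat\mu^n$ be probability measures, and suppose that*
$$
\psi=\mu^n-\rho^n,\qquad \eta=\theta^{-1}(\hat\mu^n-\bar P_n^*\mu^n)
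$$
*have norm at most $R$. Then KL matching succeeds, $\mu^{n+1}=\exp(\Delta t\,\ell^n+\nu)\hat\mu^n$, and*
$$
\|\mu^{n+1}-\rho^{n+1}-\mathcal U_n\psi-\mathcal B\eta\|\lesssim\Delta t(\|\psi\|^2+\omega)+\|\eta\|^2, \tag{6.1}
$$
$$
|\nu-\mathcal C\eta|\lesssim\Delta t(\|\psi\|+\omega)+\|\eta\|^2. \tag{6.2}
$$
*The linear operators $\mathcal B\colon H\to H$ and $\mathcal C\colon H\to V_L$ have norm $\lesssim1$. They depend only on $n$ and, continuously, on $\psi$.*

**Proof.** We seek $\nu=\nu_0+\nu_*$, with $\nu_0\in V_L$ and $\nu_*=-\Delta t(I-\Pi)\ell^n$. Then $\Delta t\,\ell^n+\nu\in V_L$, as required in Section 3.1. With $\hat\psi=e^{\Delta t\,\ell^n}(\bar P_n^*\psi+\theta\eta)$, the candidate measure is
$$
e^\nu(\rho^{n+1}+\hat\psi)=\rho^{n+1}+\hat\psi+\rho^{n+1}\nu_0+\mathcal R, \tag{6.3}
$$
where
$$
\mathcal R=\rho^{n+1}\nu_*+\nu\hat\psi+(e^\nu-1-\nu)(\rho^{n+1}+\hat\psi).
$$
By (5.7), the constraint (3.1) is equivalent to
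$$
\nu_0=\mathcal T_n\Big(F_n\psi+(1-\theta e^{\Delta t\,\ell^n})\eta-\Delta t\,\mathfrak r^n-\mathcal R\Big). \tag{6.4}
$$

Regard this as an equation for complex $\psi,\eta\in H$ of norm less than $2R$. For $|\nu|\le1$, its right-hand side has Lipschitz constant $\lesssim|\nu|+\|\hat\psi\|$ in $\nu_0$. By (5.11), its value at $\nu_0=0$ has norm $\lesssim\Delta t(\|\psi\|+\omega)+\|\eta\|$. If $c_0$ is large, it is therefore a contraction of a ball whose radius is a fixed negative power of $L$. The fixed point satisfies
$$
|\nu|\lesssim\Delta t(\|\psi\|+\omega)+\|\eta\|. \tag{6.5}
$$
It is real for real data. As a uniform limit of the iterates, it is holomorphic in $(\psi,\eta)$. Since $1\in V_L$, the candidate is a probability measure, and so it is the KL matching.

For $\eta=0$, (6.5) gives (6.2) and also $\|\mathcal R\|\lesssim\Delta t(\|\psi\|^2+\omega)$. Inserting (6.4) in (6.3) then gives (6.1).

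For fixed $\psi$, both $\nu$ and (6.3) are uniformly bounded holomorphic functions on $\{\|\eta\|<2R\}$. Let $\mathcal C$ and $\mathcal B$ be their derivatives at $\eta=0$. By Cauchy's estimates, these have norm $O(R^{-1})$, and the Taylor remainders are $O(R^{-2}\|\eta\|^2)$ for $\|\eta\|\le R$. This proves the lemma. ∎

We now prove Theorem 3.4 in three parts. Put $\psi^n=\mu^n-\rho^n$ and $C_1=1+T\sup\|\ell^n\|_\infty$, where the supremum is over $n$ and all admissible parameters.

Let $n_*$ be the first $n$ at which $\mu^n$ is undefined, or $\|\psi^n\|>R$, or, for ensembles, $|\log(Jw_j^n)|>C_1$ for some $j$. Set $n_*=N+1$ if this never happens. For $n<n_*$, the quantity $\eta$ of Lemma 6.1 is
$$
\eta^n=\eta_0^n+\eta_1^n,\qquad \eta_0^n=\theta^{-1}\zeta^n,\qquad \eta_1^n=\theta^{-1}(P_n^*-\bar P_n^*)\mu^n .
$$
By (5.1), $\|\eta_1^n\|\le C\Delta t\,\omega$. Let $\mathcal B_n,\mathcal C_n$ be the operators of the lemma. For $n\ge n_*$, set $\eta_0^n$, $\mathcal B_n$ and $\mathcal C_n$ to zero. The event $\{n<n_*\}$ and both operators are known before the $n$th burst.

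**Part 1: the noise.** For laws, $\psi^0=\eta_0^n=0$, and we put $\varsigma=0$.

For ensembles, write $\mathsf N_q(Y)=(\mathbb E\|Y\|^q)^{1/q}$. We use Burkholder's inequality [2], combined with Minkowski's: for $q\ge2$ and martingale differences $Y_i$ in a Hilbert space,
$$
\mathsf N_q\Big(\sum_iY_i\Big)\le q\Big(\sum_i\mathsf N_q(Y_i)^2\Big)^{1/2}. \tag{6.6}
$$

Applied to the $K$ steps of a burst, (6.6) bounds the displacement $X_j^{n+1}-X_j^n$ by $Cq^2\sqrt\tau$ in $\mathsf N_q$, uniformly in the starting point. Given the past,
$$
\zeta^n=\sum_jw_j^n\big(\delta_{X_j^{n+1}}-P_n^*\delta_{X_j^n}\big)
$$
is a sum of independent centred terms, and $w_j^n\le C/J$ before $n_*$. Hence
$$
\mathsf N_q(\eta_0^n)\le Cq^3\sqrt{\Delta t/(\theta J)},\qquad \mathsf N_q(\psi^0)\le Cq/\sqrt J. \tag{6.7}
$$

For $n<N$ and $j\le J$, define
$$
Y^n=\sum_{i\le n}\mathcal U_n\cdots\mathcal U_{i+1}\mathcal B_i\eta_0^i,\qquad Y_j^n=\sum_{i\le n}(\mathcal C_i\eta_0^i)(X_j^{i+1}).
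$$
For fixed $n$, the terms of $Y^n$ are martingale differences. Proposition 5.4, (6.6) and (6.7) give $\mathsf N_q(Y^n)\lesssim q^4(\theta J)^{-1/2}$.

The same bound holds for $Y_j^n$ with $X_j^i$ in place of $X_j^{i+1}$. By Hölder's inequality, this replacement changes each term by $\lesssim q^5\sqrt{\Delta t\,\tau/(\theta J)}\le q^5\Delta t(\theta J)^{-1/2}$ in $\mathsf N_q$. Thus $\mathsf N_q(Y_j^n)\lesssim q^5(\theta J)^{-1/2}$.

Take $q=\log(4JN/\alpha)$. A random variable exceeds $e$ times its $\mathsf N_q$ norm with probability at most $e^{-q}$. There are at most $4JN$ variables to control. So, with probability at least $1-\alpha$, for all $n$ and $j$,
$$
\|\psi^0\|,\quad \Delta t^{-1/2}\|\eta_0^n\|,\quad \|Y^n\|,\quad |Y_j^n|\ \le\ \varsigma:=(Lq)^{c_1}(\theta J)^{-1/2}. \tag{6.8}
$$

**Part 2: the induction.** Assume (6.8), and put $\vartheta=\omega+\varsigma$. By (3.3), choosing $c_d$ and $L_0$ large makes $\vartheta$ smaller than any prescribed negative power of $L$. In particular $n_*>0$, and $\|\eta^n\|\le R$ whenever $n<\min(n_*,N)$.

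For such $n$, Lemma 6.1 applies to all steps up to and including the $n$th, so $\mu^{n+1}$ exists. Iterate (6.1), using Proposition 5.4 and $\sum_{i\le n}\|\eta^i\|^2\le C\vartheta^2$. We obtain
$$
\|\psi^{n+1}\|\le L^{c_2}\Big(\max_{i\le n}\|\psi^i\|^2+\vartheta\Big).
$$
Since $4L^{2c_2}\vartheta\le1$, induction gives $\|\psi^{n+1}\|\le2L^{c_2}\vartheta\le R$.

For ensembles, let $\nu^i$ be the function from Lemma 6.1 at step $i$. Then
$$
\log(Jw_j^{n+1})=\sum_{i\le n}(\Delta t\,\ell^i+\nu^i)(X_j^{i+1}).
$$
By (6.2) and (6.8), the contribution of the $\nu^i$ is $\lesssim\vartheta$ in absolute value, and hence at most one. Therefore $n+1<n_*$. We conclude that $n_*=N+1$.

**Part 3: the error.** For ensembles, we have shown that $\mathbb P(\Omega_*)\ge1-\alpha$. The error bound in (b) is Theorem 3.2(b) with $\Gamma=e^{C_1}$.

For laws, Part 2 and (6.5) give $\sum_i|\nu^i|\lesssim\omega$. Let $(X^i)$ and $(\bar X^i)$ be the Markov chains with initial law $p_0$ and kernels $P_i$ and $\bar P_i$, driven by the same increments. They coincide with probability at least $1-T\omega$. For bounded measurable $f$,
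$$
\mu^n(f)=\mathbb E\Big[f(X^n)\exp\sum_{i<n}(\Delta t\,\ell^i+\nu^i)(X^{i+1})\Big],
$$
$$
\rho^n(f)=\mathbb E\Big[f(\bar X^n)\exp\sum_{i<n}\Delta t\,\ell^i(\bar X^{i+1})\Big].
$$
Both exponents are uniformly bounded, so $\|\mu^n-\rho^n\|_{TV}\lesssim\omega$. Lemma 5.2 completes the proof of (a). ∎

## 7 Sharpness: Brownian motion on the torus

Let $a=0$ and $b=I$, so that $\beta=1$.

**Proposition 7.1.** *Use trigonometric moments with $L\ge1$.*

*(a) Let $p_0(x)=\sum_{l\in\mathbb Z}2^{-|l|}e^{ilx_1}$, let $\Delta t\,L^2\le M$, and suppose that*
$$
(\theta^{-1}-1)\tanh(\tau L^2/4)\ge1+\kappa .
$$
*Then the law version fails by time $C_{\kappa,M}/L$, for every matching.*

*(b) For the same $p_0$, with $\theta\le1/2$ and small $\Delta t$, every matching that does not fail in the law version has an error of at least $c\,\Delta t$ for $g=\cos x_1$.*

*(c) Let $p_0=1$. Under the hypotheses of Theorem 3.4(b), with $\alpha$ below a fixed constant,*
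$$
\mathbb E\,1_{\Omega_*}\big|\mu^N(e^{ix_1})-\mathbb Ee^{iX_1(T)}\big|^2\ge c/(\theta J).
$$

**Proof.** For $0\le l\le L$, (3.1) reads
$$
\mu^{n+1}(e^{ilx_1})=\lambda_l\,\mu^n(e^{ilx_1})+\theta^{-1}\zeta^n(e^{ilx_1}),\qquad \lambda_l=1-\theta^{-1}(1-e^{-\tau l^2/2}).
$$

In (a), the hypothesis gives $\lambda_L\le-(1+\kappa)$. Hence $|\mu^n(e^{iLx_1})|\ge(1+\kappa)^n2^{-L}$. This exceeds one after $O_\kappa(L)$ steps, which is impossible for a probability measure.

Part (b) follows from $N\log\lambda_1=-T/2-T(\Delta t-\tau)/8+O(\Delta t^2)$.

In (c), the exact value is zero. On $\{n_*>N\}\subset\Omega_*$, the numerical value equals
$$
Y=\lambda_1^N\mu^0(e^{ix_1})+\theta^{-1}\sum_{n<N}\lambda_1^{N-1-n}\,1_{\{n<n_*\}}\,\zeta^n(e^{ix_1}).
$$
The conditional variance of $\zeta^n(e^{ix_1})$ is $(1-e^{-\tau})\sum_j(w_j^n)^2\ge(1-e^{-\tau})/J$. Therefore $\mathbb E|Y|^2\ge c/(\theta J)$. By (6.6) and (6.7), $\mathbb E|Y|^4\le C/(\theta J)^2$. The Cauchy–Schwarz inequality shows that the event $\{n_*\le N\}$ contributes at most $C\sqrt\alpha/(\theta J)$ to $\mathbb E|Y|^2$. ∎

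Part (c) makes precise a limitation noted in [5]. In this example, $J$ accelerated particles have the same cost in microscopic steps, and the same order of variance, as $\theta J$ directly simulated particles.

## 8 Conclusions and outlook

The accuracy of micro-macro acceleration follows from positivity and the moment constraint alone. The choice of matching matters for the existence of the iterates and for the size of the weights. For KL matching on the torus, both are controlled up to the sharp threshold $(\theta^{-1}-1)\tanh(\beta\tau L^2/4)=1$.

Three questions remain open. First, we have not proved the existence of the iterates for algebraic moments, and our theorems do not cover singular drifts such as that of the FENE model in [6]. Second, the constants in Theorem 3.4 depend on the stiffness of the equation, so Corollary 4.1 still assumes that the matching succeeds. Third, we have not determined the best exponent in (3.3).
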